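\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\MM}{{\cal M}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:}}{\hfill$\Box$\bigskip}

\title{Riesz transform on manifolds without heat kernel bounds:\\
a short proof of the Auscher--Coulhon--Duong--Hofmann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D'apr\`es Auscher, Coulhon, Duong et Hofmann, en pr\'esence du doublement du volume et des
in\'egalit\'es de Poincar\'e, une estimation $L^{p_0}$ du gradient du semi-groupe de la chaleur
entra\^{\i}ne la continuit\'e de la transform\'ee de Riesz sur $L^p$ pour $2<p<p_0$. Nous en donnons
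une preuve courte, fond\'ee sur la r\'esolvante, qui n'utilise aucune borne gaussienne.

\medskip

By a theorem of Auscher, Coulhon, Duong and Hofmann, under volume doubling and Poincar\'e
inequalities, an $L^{p_0}$ gradient estimate for the heat semigroup makes the Riesz transform bounded
on $L^p$ for $2<p<p_0$. We give a short proof, based on the resolvent, which uses no Gaussian bound.

\medskip

{\bf MSC numbers 2020:} 58J35, 42B20
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to reprove the main theorem of \cite{ACDH} by elementary means, with the
original hypotheses and the original range of exponents. The proof consists of a covering lemma, a
weighted energy inequality, a resolvent identity and a telescoping sum. The heat kernel does not appear in it.

\subsection{Background}

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold, with distance $d$, measure
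$\mu$, gradient $\nabla$ and non-negative Laplace--Beltrami operator $\Delta$. The $L^p$ norm of a
function, or of the length of a vector field, is written $\|\cdot\|_p$. The heat semigroup
$e^{-t\Delta}$ contracts every $L^p$. By completeness, the domain of $\Delta^{1/2}$ is the whole space
$W^{1,2}=\{u\in L^2;\ |\nabla u|\in L^2\}$, and
\begin{equation}\label{two}
\|\nabla u\|_2=\|\Delta^{1/2}u\|_2,\qquad u\in W^{1,2}.
\end{equation}
Strichartz \cite{Str} asked on which manifolds the Riesz transform $\nabla\Delta^{-1/2}$ also satisfies
\begin{equation}\tag{$R_p$}
\|\nabla\Delta^{-1/2}f\|_p\le C\|f\|_p,\qquad f\in C_0^\infty(M).
\end{equation}

\subsection{Main results}

Balls are open, $V(x,r)=\mu(B(x,r))$, $\kappa B$ is the dilate of the ball $B$ by $\kappa$ about its
center, and $u_B$ is the mean of $u$ on $B$. For functions and vector fields we put
$$\av{h}{q,B}=\Big(\frac1{\mu(B)}\int_B|h|^q\,d\mu\Big)^{1/q}.$$
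The hypotheses are doubling, the Poincar\'e inequality and a gradient estimate:
\begin{gather}
V(x,2r)\le C\,V(x,r),\tag{$D$}\\
\av{u-u_B}{2,B}\le Cr\,\av{\nabla u}{2,B},\qquad B=B(x,r),\tag{$P$}\\
\|\nabla e^{-t\Delta}h\|_{p_0}\le Ct^{-1/2}\|h\|_{p_0},\tag{$G_{p_0}$}
\end{gather}
for all $x\in M$, $r,t>0$, $u\in W^{1,2}_{loc}$ and $h\in L^{p_0}$.

\begin{theo}[\cite{ACDH}, Theorem 1.2]\label{main}
Let $2<p<p_0\le\infty$. Then $(D)$, $(P)$ and $(G_{p_0})$ together imply $(R_p)$, with a constant
which depends only on $p$, $p_0$ and the constants in these three conditions.
\end{theo}

The heat semigroup is bounded analytic on $L^p$ for $1<p<\infty$ (\cite{topics}, Chapter III), so that
$\|\Delta^{1/2}e^{-t\Delta}h\|_p\le Ct^{-1/2}\|h\|_p$. Hence $(R_p)$ implies $(G_p)$, and Theorem
\ref{main} yields the following characterization.

\begin{cor}[\cite{ACDH}, Theorem 1.3]
Assume $(D)$ and $(P)$, and let $2<p_0\le\infty$. Then $(R_p)$ holds for every $p\in(2,p_0)$ if and
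only if $(G_p)$ holds for every $p\in(2,p_0)$.
\end{cor}

\subsection{Earlier results}

For $1<p<2$, $(R_p)$ was obtained in \cite{CD} from doubling and a heat kernel upper bound, and recently
in \cite{CJLL} on every complete manifold.

The proof of Theorem \ref{main} in \cite{ACDH} has two main supports. One is an extrapolation theorem,
proved by a good-$\lambda$ inequality for a sharp maximal function in the manner of \cite{Ma}; see
\cite{CP}, \cite{Shen}, \cite{AM} for related criteria and \cite{BFP} for a sparse counterpart. The other
is an $L^2$--$L^q$ off-diagonal estimate for $\nabla e^{-t\Delta}$. It is drawn from the Gaussian upper
bound of the heat kernel, which follows from $(D)$ and $(P)$ by the theorem of Grigor'yan \cite{Gr} and
Saloff-Coste \cite{SC}.

Later work related the theorem to reverse H\"older inequalities for harmonic functions, relaxed $(P)$,
and reached $p=p_0$ when $p_0<\infty$ (\cite{AC}, \cite{BCF}, \cite{BF}, \cite{CJKS}). The treatments
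known to us either quote \cite{ACDH} or keep both an extrapolation theorem and a smoothing estimate for
the semigroup. Very recently, $(R_p)$ was proved in \cite{CDLY} for all $2<p<\infty$, without $(D)$ or
$(P)$, under the pointwise condition $|\nabla e^{-t\Delta}h|^2\le Ce^{-t\Delta}(|\nabla h|^2)$. This
condition implies $(G_\infty)$, so that result does not contain Theorem \ref{main}.

\subsection{About our assumptions and tools}

We record two consequences of $(D)$. By iteration, there is $\nu\ge2$ such that
\begin{equation}\label{nu}
V(x,\kappa r)\le C\kappa^\nu V(x,r),\qquad \kappa\ge1.
\end{equation}
Also, $\mu(M)=\infty$. Indeed, take $y$ with $d(x,y)=2r$. Then
$B(y,r)\subset B(x,3r)\setminus B(x,r)$ and $V(x,r)\le V(y,3r)\le CV(y,r)$, so
$V(x,3r)\ge(1+C^{-1})V(x,r)$ for all $r$. In particular $\Delta$ is injective on $L^2$, and by
\eqref{two} the Riesz transform is an isometry on $L^2$.

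Apart from the spectral theorem and interior elliptic regularity, the proof of Theorem \ref{main} quotes
three classical results: the Riesz--Thorin theorem, and the two maximal inequalities
\begin{equation}\label{max}
\|\MM h\|_p\le C\|h\|_p,\qquad \|h^*\|_p\le C\|h\|_p\qquad(1<p<\infty),
\end{equation}
where
$$\MM h(x)=\sup_{B\ni x}\av{h}{1,B},\qquad h^*=\sup_{t\ge0}|e^{-t\Delta}h|.$$
The first is the Hardy--Littlewood theorem, valid under $(D)$ (\cite{CW}, Chapter III). The second is
Stein's theorem (\cite{topics}, Chapter III), valid on any manifold with a constant depending only on $p$.

\subsection{About our method}

Let $f=\Delta^{1/2}u$ and $J_t=(I+t^2\Delta)^{-1}$. On a ball of radius $r$ we estimate
$\nabla(u-J_ru)$ in $L^2$ in terms of $f$, and $\nabla J_ru$ in $L^q$, for some $q>p$, in terms of
$\nabla u$. A splitting of this kind is the idea of \cite{ACDH}. So are the subtraction of a constant
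from $u$ and the interpolation of $(G_{p_0})$ with an $L^2$ decay estimate. We depart from that paper
in three ways.

First, the regularizing operator is not asked to improve integrability. We take $q$ only slightly larger
than $p$, and the Poincar\'e inequality then controls the oscillation of $u$ itself in $L^q$. An
$L^q$--$L^q$ bound for $\nabla J_r$ suffices. This removes the Gaussian bounds, the theory needed to
obtain them, and the $L^2$--$L^q$ estimate (\cite{ACDH}, Lemma 3.2). No result on stochastic
completeness is quoted either.

Second, by the resolvent identity, the contribution of all scales $t>r$ to $u-J_ru$ is $J_r$ applied to
a single function, which is bounded pointwise by $Crf^*$. No volume factor is lost at large scales, and
the cancellation of order greater than $\nu/4$ used in \cite{ACDH}, Lemma 3.1, becomes unnecessary.

Third, we work with the level sets of $|\nabla u|$ and not with those of its maximal function. The
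extrapolation theorem (\cite{ACDH}, Theorem 2.1 with Lemmas 2.2 and 2.3) then reduces to Chebyshev's
inequality and a finite Vitali covering.

The individual devices are known. The exponential weight of Lemma \ref{energy} goes back to Gaffney
\cite{Ga} and Davies \cite{Dav}, and decay estimates for resolvents are a basic tool in \cite{AHLMT}.
Lemma \ref{sob} is a form of the Sobolev--Poincar\'e inequality (see \cite{HaK}), proved in the manner of
Hedberg \cite{Hed}. Lemma \ref{cover} is Stein's reverse weak type inequality \cite{LlogL} for a
characteristic function. Its use in Proposition \ref{crit} is a reduced form of the level set arguments
of \cite{CP}, \cite{ACDH}, \cite{Shen}, and is close to the use of local maximal functions in \cite{LP},
\cite{Le}. Stein's maximal theorem also enters the estimate of the high frequencies in \cite{CDLY}, there
combined with a Rellich identity and square functions.

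\section{Level sets and a criterion for $L^p$ bounds}\label{real}

In this section we use only $(D)$ and $\mu(M)=\infty$.

\begin{pro}\label{crit}
Let $2<p<q<\infty$. Let $\phi\ge0$ be continuous and let $F,G\ge0$ be measurable on $M$. Suppose that on
each ball $B$ one has $\phi\le\phi_1+\phi_2$, where $\phi_1,\phi_2\ge0$ may depend on $B$ and satisfy
$$\av{\phi_1}{2,B}\le F(x),\qquad \av{\phi_2}{q,B}\le G(x)\qquad\text{for all }x\in B.$$
Then, for all $0<\eta<1/2$,
\begin{equation}\label{eqcrit}
\|\phi\|_p^p\le C\big(\eta^{1-p/2}\|F\|_p^p+\eta^{1-p/q}\|G\|_p^p\big),
\end{equation}
where $C$ depends only on $p$ and the constant in $(D)$.
\end{pro}

\noindent{\bf Remark:} The coefficient of $\|G\|_p^p$ tends to $0$ with $\eta$. Thus $G$ may be a
maximal function of $\phi$ itself.

\begin{lem}\label{cover}
For every open set $E$ and every $0<\eta<1$,
$$\mu(E)\le C\eta\,\mu(\{\MM\chi_E>\eta\}).$$
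\end{lem}

\begin{pf}
The set $\Omega=\{\MM\chi_E>\eta\}$ is open and contains $E$. As $\mu(M)=\infty$, we may assume
$\Omega\ne M$. Cover a compact set $K\subset E$ by finitely many balls $B(x,d(x,M\setminus\Omega))$ with
$x\in K$. Selecting greedily by decreasing radius, we find disjoint balls $B_i$ among them such that the
$3B_i$ cover $K$. Each $B_i$ lies in $\Omega$, while $3B_i$ contains a point outside $\Omega$. Hence
$$\mu(K)\le\sum_i\mu(E\cap3B_i)\le\eta\sum_i\mu(3B_i)\le C\eta\sum_i\mu(B_i)\le C\eta\,\mu(\Omega).$$
Take the supremum over $K$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{crit}]
Let $\lambda>0$ and $E=\{\phi>2\lambda\}$. Chebyshev's inequality on each ball gives
$\MM\chi_E\le(F/\lambda)^2+(G/\lambda)^q$ on $M$. By Lemma \ref{cover}, applied with $2\eta$,
$$\mu(\{\phi>2\lambda\})\le C\eta\,\Big(\mu(\{F>\eta^{1/2}\lambda\})+\mu(\{G>\eta^{1/q}\lambda\})\Big).$$
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$.
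\end{pf}

\section{Application to the Riesz transform}\label{riesz}

We now assume the hypotheses of Theorem \ref{main}. Fix $q\in(p,p_0)$ so close to $p$ that
$$s:=(1-1/\nu)\,q<p.$$
The resolvent is an average of the heat semigroup:
$$J_t=(I+t^2\Delta)^{-1}=\int_0^\infty e^{-\tau}e^{-\tau t^2\Delta}\,d\tau.$$
Therefore $J_t$ contracts all Lebesgue spaces, $|J_th|\le h^*$, and $(G_{p_0})$ gives
\begin{equation}\label{GJ}
t\,\|\nabla J_th\|_{p_0}\le C\|h\|_{p_0},\qquad h\in L^2\cap L^{p_0}.
\end{equation}
By the spectral theorem,
\begin{equation}\label{arctan}
\Delta^{1/2}\int_0^rJ_t\,dt=\arctan(r\Delta^{1/2}),\qquad
\int_0^\infty J_t\Delta^{1/2}u\,dt=\frac\pi2\,u\quad(u\in W^{1,2}),
\end{equation}
the last integral being the limit in $L^2$ of the integrals over $(0,r)$.

\subsection{Estimates on a ball}

Let $u\in W^{1,2}$ be smooth and real valued, and put
$$f=\Delta^{1/2}u,\qquad F=\big(\MM((f^*)^2)\big)^{1/2},$$
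$$g=\big(\MM(|\nabla u|^2)\big)^{1/2},\qquad G=g+\big(\MM(g^s)\big)^{1/s}.$$
In the four lemmas below, $B$ is any ball, $r$ is its radius and $x$ is any point of $B$. We write
$\rho=d(\cdot,B)$ and
$$A_j=\{jr\le\rho<(j+1)r\}\subset(j+2)B,\qquad j\ge0.$$

\begin{lem}\label{energy}
For all real $h\in L^2$, $a\in\mathbb R$ and $t>0$,
$$t\,\|\nabla J_th\|_{L^2(B)}\le\|e^{-\rho/2t}(h-a)\|_2.$$
\end{lem}

\begin{pf}
Let $w=e^{-\rho/2t}$ and $v=J_th-a$. The function $w$ is bounded, $|\nabla w|\le w/2t$, and $w\in L^2$
by \eqref{nu}. So $w^2v\in W^{1,2}$. Testing the equation $J_th+t^2\Delta J_th=h$ against $w^2v$, we get
\begin{align*}
\|wv\|_2^2+t^2\|w\nabla v\|_2^2
&=\int_M w^2v\,(h-a)\,d\mu-2t^2\int_M wv\,\nabla w\cdot\nabla v\,d\mu\\
&\le\|wv\|_2\big(\|w(h-a)\|_2+t\|w\nabla v\|_2\big)\\
&\le\|wv\|_2^2+\tfrac12\|w(h-a)\|_2^2+\tfrac12t^2\|w\nabla v\|_2^2.
\end{align*}
Thus $t\|w\nabla v\|_2\le\|w(h-a)\|_2$, and $w=1$ on $B$.
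\end{pf}

\begin{lem}\label{high}
$\av{\nabla(u-J_ru)}{2,B}\le CF(x)$.
\end{lem}

\begin{pf}
Put $S=\int_0^rJ_t\,dt$ and $w=e^{-\rho/2r}$. Apply $I-J_r$ to the second formula in \eqref{arctan}, and
for $t>r$ use the identity $(I-J_r)J_t=r^2t^{-2}J_r(I-J_t)$. This gives
$$\frac\pi2\,(u-J_ru)=Sf+J_rk,\qquad k=r^2\int_r^\infty(f-J_tf)\,\frac{dt}{t^2}-Sf.$$
Since $|k|\le3rf^*$, Lemma \ref{energy} yields $\|\nabla J_rk\|_{L^2(B)}\le3\|wf^*\|_2$.

To treat $Sf$, let $f_1=f\chi_{\{\rho\le r\}}$ and $f_2=f-f_1$. By \eqref{two} and \eqref{arctan},
$$\|\nabla Sf_1\|_2\le\frac\pi2\,\|f_1\|_2\le C\|wf\|_2.$$
For $t\le r\le\rho$ we have $e^{-\rho/2t}\le e^{-(r/t-1)/2}\,w\le(2t/r)\,w$. So Lemma \ref{energy} yields
$$\|\nabla Sf_2\|_{L^2(B)}\le\int_0^r\|\nabla J_tf_2\|_{L^2(B)}\,dt\le2\|wf\|_2.$$
(The first inequality is legitimate because $\int_\varepsilon^rJ_tf_2\,dt\to Sf_2$ in $W^{1,2}$ as
$\varepsilon\to0$, by \eqref{arctan}.) Adding the three bounds and using $|f|\le f^*$ and \eqref{nu},
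$$\|\nabla(u-J_ru)\|_{L^2(B)}^2\le C\|wf^*\|_2^2\le C\sum_{j\ge0}e^{-j}\int_{(j+2)B}(f^*)^2\,d\mu
\le C\mu(B)F(x)^2.$$
\end{pf}

The next lemma is the only place where $(P)$ is used.

\begin{lem}\label{sob}
$\av{u-u(x)}{q,B}\le CrG(x)$.
\end{lem}

\begin{pf}
Let $y\in B$. The balls $B_0=2B$ and $B_j=B(y,2^{1-j}r)$, $j\ge1$, decrease to $y$, and consecutive ones
have comparable measures. Put $a_j=\av{\nabla u}{2,B_j}$. Then $a_j\le g(y)$, and also
$a_j\le C2^{j\nu/2}a_0\le C2^{j\nu/2}g(x)$ by \eqref{nu}. Taking a weighted geometric mean,
$a_j\le C2^{j/2}g(x)^{1/\nu}g(y)^{1-1/\nu}$. By $(P)$,
$$|u(y)-u_{2B}|\le\sum_{j\ge0}|u_{B_{j+1}}-u_{B_j}|\le Cr\sum_{j\ge0}2^{-j}a_j
\le Cr\,g(x)^{1/\nu}g(y)^{1-1/\nu}.$$
This holds in particular for $y=x$, so that
$$|u(y)-u(x)|^q\le Cr^q\big(g(x)^q+g(x)^{q-s}g(y)^s\big).$$
The mean of the right-hand side over $y\in B$ is at most $Cr^qG(x)^q$.
\end{pf}

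\begin{lem}\label{low}
$\av{\nabla J_ru}{q,B}\le CG(x)$.
\end{lem}

\begin{pf}
The operator $T_jh=r\chi_B\nabla J_r(\chi_{A_j}h)$ has norm at most $e^{-j/2}$ on $L^2$, by Lemma
\ref{energy}, and at most $C$ on $L^{p_0}$, by \eqref{GJ}. Apply the Riesz--Thorin theorem to the scalar
operators $h\mapsto X\cdot T_jh$, where $X$ is any measurable vector field with $|X|\le1$. Since $q<p_0$,
we find that $T_j$ has norm at most $Ce^{-cj}$ on $L^q$, with $c>0$.

Let $h_j=(u-u(x))\chi_{A_j}$, a bounded function with bounded support. Lemma \ref{energy}, with
$h=u-\sum_{j<N}h_j$ and $a=u(x)$, gives
$$\Big\|r\nabla J_ru-\sum_{j<N}T_jh_j\Big\|_{L^2(B)}
\le\big\|e^{-\rho/2r}(u-u(x))\chi_{\{\rho\ge Nr\}}\big\|_2,$$
which tends to $0$ as $N\to\infty$. So $r\nabla J_ru=\sum_jT_jh_j$ in $L^2(B)$. By Lemma \ref{sob} for the
balls $(j+2)B$, and by \eqref{nu},
\begin{align*}
r\|\nabla J_ru\|_{L^q(B)}&\le C\sum_{j\ge0}e^{-cj}\|u-u(x)\|_{L^q((j+2)B)}\\
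&\le Cr\,\mu(B)^{1/q}\,G(x)\sum_{j\ge0}e^{-cj}(j+2)^{1+\nu/q},
\end{align*}
and the series converges.
\end{pf}

\subsection{Proof of the main result}

Let $u\in W^{1,2}$ be smooth and real valued, with $|\nabla u|\in L^p$ and $\Delta^{1/2}u\in L^p$. Since
$p>2$ and $p>s$, the maximal inequalities \eqref{max} give
$$\|F\|_p\le C\|\Delta^{1/2}u\|_p,\qquad\|G\|_p\le C\|\nabla u\|_p.$$
By Lemmas \ref{high} and \ref{low}, Proposition \ref{crit} applies to $\phi=|\nabla u|$, with
$\phi_1=|\nabla(u-J_ru)|$, $\phi_2=|\nabla J_ru|$ and the majorants $CF$, $CG$. Hence
$$\|\nabla u\|_p^p\le C\eta^{1-p/2}\|\Delta^{1/2}u\|_p^p+C\eta^{1-p/q}\|\nabla u\|_p^p.$$
Choosing $\eta$ so that $C\eta^{1-p/q}\le1/2$, we obtain
\begin{equation}\label{apriori}
\|\nabla u\|_p\le C\|\Delta^{1/2}u\|_p.
\end{equation}

It remains to remove the a priori assumptions. Let $\psi\in C_0^\infty(M)$, which we may take real. The
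function $\Delta^{1/2}\psi=\frac2\pi\int_0^\infty J_t\Delta\psi\,dt$ is bounded, because
$J_t\Delta\psi=t^{-2}(\psi-J_t\psi)$ is bounded both by $\|\Delta\psi\|_\infty$ and by
$2t^{-2}\|\psi\|_\infty$. Thus $\Delta^{1/2}\psi\in L^2\cap L^{p_0}$. For $n\ge1$ set
$$u_n=n^2J_n\Delta^{1/2}\psi,\qquad\text{so that}\qquad\Delta^{1/2}u_n=\psi-J_n\psi.$$
The function $u_n$ lies in the domain of every power of $\Delta$, so it is smooth and belongs to
$W^{1,2}$. By \eqref{GJ}, $|\nabla u_n|\in L^2\cap L^{p_0}\subset L^p$. So \eqref{apriori} applies, and
$$\|\nabla u_n\|_p\le C\|\psi-J_n\psi\|_p\le2C\|\psi\|_p.$$
As $\Delta$ is injective, $J_n\psi\to0$ in $L^2$, and therefore $\nabla u_n\to\nabla\Delta^{-1/2}\psi$ in
$L^2$. Fatou's lemma along a subsequence gives $(R_p)$. Theorem \ref{main} is proved.\hfill$\Box$

\section{Final remarks}

The gradient estimate was used only through its resolvent form \eqref{GJ}. The Poincar\'e inequality may
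be replaced by the weaker one $\av{u-u_B}{1,B}\le Cr\av{\nabla u}{\sigma,B}$ for some $\sigma\in[2,p)$.
It suffices to take $g=(\MM(|\nabla u|^\sigma))^{1/\sigma}$, and $a_j=\av{\nabla u}{\sigma,B_j}$ in Lemma
\ref{sob}. Such a weakening was anticipated in \cite{ACDH}, Section 1.4, and established by other means in
\cite{BCF}, \cite{BF}.

We have not treated the local variants of Theorem \ref{main} given in \cite{ACDH}, nor the later endpoint
result $p=p_0<\infty$ of \cite{BF}, \cite{CJKS}. The argument above needs room for an exponent $q$
strictly between $p$ and $p_0$.

\end{document}
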